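# Pointwise adaptive density estimation in growing dimension under unknown independence and Markov structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a density on $[0,1]^d$ at a given point when $d$ may grow with the sample size $n$. The log-density is a sum of $\beta$-smooth interactions of order at most $k$ along a graph of bounded degree. Independent blocks are a special case. We find the minimax relative error up to constants free of $n$ and $d$. It is $d(nd)^{-\beta/(2\beta+k)}$ if the graph is known and $d\{\ln(1+d^{k-2})/n\}^{\beta/(2\beta+k)}$ if it is not, both truncated at one. Ignorance of the structure therefore multiplies the required sample size by a factor of order at least $d$. We also find the price of adaptation to $\beta$ and $k$. The factor $\ln n$, unavoidable in fixed dimension, falls to $\ln\ln n$ for large pairwise models. For $k\ge3$ the price vanishes exactly when $d\ln d\gtrsim\ln n$. No decay of correlations and no minimal interaction strength are assumed.

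## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. vectors with a positive continuous density $f$ on $[0,1]^d$, $d\ge2$. We want to estimate $f(x_0)$ at a given point, and $d$ may grow with $n$. Since $f(x_0)$ is then typically exponentially large or small, the meaningful error is the relative one. We use the *pointwise risk*
$$
\mathcal R_n[\hat f,f]=\Big(\mathbb E_f\big\{1\wedge|\ln\hat f(x_0)-\ln f(x_0)|\big\}^q\Big)^{1/q},\qquad q\ge1,
$$
and write $\mathcal R_n[\hat f,\Sigma]$ for its supremum over a class $\Sigma$.

Lepski [14], for the sup-norm, and Rebelles [17], at a point, showed that an estimator can exploit an unknown partition of the coordinates into independent blocks. The exponent in the rate then depends on the block size instead of $d$. Their results, like the sup-norm results of Maillard [16], concern fixed $d$. The constants in [17] grow exponentially in $d^2$, and the procedure compares pairs of partitions. Models with low-order interactions or graphical structure have been studied under integrated losses by Stone [18], Liu et al. [15], Vandermeulen, Tai and Aragam [19, 20], Kwon et al. [12] and Huang, Chi and Chen [11].

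These works leave open how large the dimension may be, and what an unknown structure costs, when the density is wanted at a point. We answer both questions, for independent blocks and for general Markov structures.

*Structural assumption.* Let $U_i$ denote integration over $x_i\in[0,1]$. For $I\subseteq[d]=\{1,\dots,d\}$, with complement $\bar I$, put $U_I=\prod_{i\in I}U_i$ and $Q_I=\prod_{i\in I}(\mathrm{Id}-U_i)$. Then
$$
\ln f=\sum_{I\subseteq[d]}\theta_I,\qquad \theta_I=Q_IU_{\bar I}\ln f .
$$
For $I\neq\varnothing$, the *interaction* $\theta_I$ depends only on $x_I$ and is *centred*: $U_i\theta_I=0$ for $i\in I$.

The graph of a family of sets joins two vertices when they lie in a common set. The graph $G_f$ of $\{I:\theta_I\ne0\}$ is the conditional independence graph of $f$. We assume that it has bounded degree and that $\theta_I=0$ for $|I|>k$. Independent blocks of size at most $k$ satisfy this. So do Markov chains, lattice fields and Bayesian networks of bounded degree, for suitable $k$.

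*Minimax estimation.* Let the interactions have Hölder smoothness $\beta$. Put
$$
\gamma=\frac{\beta}{2\beta+k},\qquad \Lambda_k(u)=\frac ud+\ln\big(1+d^{k-2}u\big).
$$
We prove that the minimax rates are
$$
1\wedge d(nd)^{-\gamma}\quad\text{(known graph)},\qquad 1\wedge d\Big(\frac{\Lambda_k(1)}n\Big)^{\gamma}\quad\text{(unknown graph, }k\ge2).
$$
The lower bounds use only independent blocks. Thus arbitrary graphs of bounded degree, with arbitrarily strong bounded interactions, are no harder than the independence hypothesis.

*Adaptive minimax estimation.* In fixed dimension, adaptation to $\beta$ at a point replaces $n$ by $n/\ln n$; see Lepski [13], Brown and Low [5] and Rebelles [17]. We show that in general it replaces $\Lambda_k(1)$ by $\Lambda_k(\ln n)$. The orders of magnitude are as follows.

| Regime | Minimax factor $\Lambda_k(1)$ | Adaptive factor $\Lambda_k(\ln n)$ |
|---|---|---|
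| $d$ fixed | $1$ | $\ln n$ |
| $k=2$, $d\ge\ln n$ | $1$ | $\ln\ln n$ |
| $k\ge3$, $d\ge\ln n$ | $\ln d$ | $\ln d$ |

*Sources of the method.* The sum of an $s$-sparse vector of length $p$ in Gaussian noise can be estimated with error $s\sqrt{\ln(1+p/s^2)}$; see Cai and Low [6] and Collier, Comminges and Tsybakov [7], and [8] for adaptation. Our logarithm corresponds to $p=d^k$ and $s=d$. The main work is to reduce a nonlinear, strongly dependent model to such a problem without losing a logarithm.

Our weights are related to the interaction screening of Vuffray et al. [21]. Correcting a pilot by a local linear step is classical; see Horowitz and Mammen [10]. The initial pilot combines a neighbourhood search as in [4] with the comparison principle of [9]. Random matchings were used for lower bounds in [1].

*Organization of the paper.* Section 2 constructs the estimator and states an oracle-type inequality. Section 3 gives the minimax and adaptive results, and Section 4 compares them with earlier ones. Section 5 contains the proofs, except for two lemmas proved in the Appendix.

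## 2. Selection rule and pointwise oracle-type inequality

Fix integers $K\ge2$ and $\Delta\ge K-1$, and reals $L>0$, $q\ge1$ and $0<\beta_-<\beta_+$. Put $b=\beta_-\wedge1$ and $\ell=\ln n$. The positive constants $c,C,n_0$ depend only on the fixed parameters, never on $n$, $d$ or $x_0$. They may change from line to line. We always assume $n\ge n_0$.

Let $\mathbb G$ be a nonempty family of graphs on $[d]$ of degree at most $\Delta$, closed under removal of edges. We write $\mathcal N_G(B)$ for the set $B$ together with its neighbours in $G$. Let $\mathbb F$ be the set of densities with $G_f\in\mathbb G$, with $\theta_I=0$ for $|I|>K$, and with
$$
\|\theta_I\|_\infty\le L,\qquad |\theta_I(x)-\theta_I(y)|\le L\sum_{i\in I}|x_i-y_i|^b\qquad(I\ne\varnothing).
$$

### 2.1. Weighted projection estimators

For $1/h\in\mathbb N$, let $\Pi_h$ be the orthogonal projection of $\mathbb L_2[0,1]$ onto the functions that are polynomials of degree at most $\beta_+$ on each of $1/h$ equal cells. Its kernel $\mathcal K_h(x,y)$ is bounded by $C/h$ and vanishes unless $x$ and $y$ lie in the same cell. On functions of at most $K$ variables, $\Pi_h$ acts in each variable. It fixes constants, commutes with each $U_i$, and satisfies $\|\Pi_hv\|_\infty\le C\|v\|_\infty$.

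A *potential* is a family $g=(g_I)_{1\le|I|\le K}$ of bounded centred functions $g_I(x_I)$. Its graph is that of $\{I:g_I\neq0\}$, and $p_g$ is the density proportional to $\exp\sum_Ig_I$. For $I\subseteq B$ put
$$
\psi_{I,x}(y)=\prod_{i\in I}\big(\mathcal K_h(x_i,y_i)-1\big),\qquad 
\zeta_{I,x}(y)=\frac{\psi_{I,x}(y)}{p_g(y_B\mid y_{\bar B})}.
$$
Let $Z_I(x)$ be the average of $\zeta_{I,x}$ over a subsample. Unless stated otherwise, $B=I$. As a function of $x$, $Z_I$ is centred and belongs to the range of $\Pi_h$. It serves to estimate $\theta_I-g_I$.

### 2.2. Auxiliary estimators and extra parameters

Put $D=K(\Delta+1)$, $c_0=b/(8D)$ and $T=K\lceil2/c_0\rceil$. Split the data into $T+3$ subsamples of size $\lfloor n/(T+3)\rfloor$, numbered from $0$. Consider parameters satisfying
$$
d\le n,\qquad 1\le u\le(q+1)\ell,\qquad \ell^{K+2}n^{-1/2}\le\varepsilon\le n^{-c_0}.\tag{1}
$$
Sets of cardinality $j$ are treated with the bandwidth $h_j$, where
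$$
1/h_1=\lfloor n\varepsilon^2/\ell\rfloor,\qquad 1/h_j=\big\lfloor(n\varepsilon^2/\Lambda_j(u))^{1/j}\big\rfloor,\quad 2\le j\le K.
$$
Under (1) we have $\ln2\le\Lambda_j(u)\le C\ell$ for $j\ge2$, and $h_j\le1/\ell$ for all $j$.

For a function $v$ of $x_I$, let $|v|_*=\max_{i\in I}\sup_x(\int v^2dx_i)^{1/2}$ be its largest $\mathbb L_2$-norm along a coordinate line. Define
$$
|||v|||=\|v\|_\infty\ \text{ if }|I|=1,\qquad |||v|||=|v|_*\vee\frac{\|v\|_\infty}{\ell}\ \text{ if }|I|\ge2 .
$$
To *prune* a family $(v_I)$ is to replace by zero every $v_I$ with $|||v_I|||\le\lambda$. Here $\lambda\ge0$ is the smallest number for which the graph of the surviving sets belongs to $\mathbb G$.

*Step 0.* For $|B|\le2D$, let $\hat f_B$ be the histogram of the coordinates in $B$, computed from subsample $0$ with $\lceil n^{1/(8D)}\rceil$ cells per axis. For $I\subseteq B$ put $t_{I,B}=Q_IU_{B\setminus I}\ln(\hat f_B\vee n^{-1})$. For each $I$ with $1\le |I|\le K$, choose $\hat B\supseteq I$ with $|\hat B|\le D$ to minimize
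$$
\max_{B'\supseteq I,\ |B'|\le D}\|t_{I,\hat B}-t_{I,\hat B\cup B'}\|_\infty .
$$
Prune the family $(t_{I,\hat B})$, separately for each cardinality $|I|$. This gives a potential $g^{(0)}$.

*Step $t=1,\dots,T$.* Compute $Z_I$ from subsample $t$ with the potential $g^{(t-1)}$. Prune the family $(\Pi_{h_{|I|}}g_I^{(t-1)}+Z_I)$, separately for each cardinality. This gives $g^{(t)}$.

Finally, prune $g^{(T)}$ with all cardinalities together. The result $g$ is the *pilot*, and its graph belongs to $\mathbb G$.

### 2.3. Selection rule

Put $M=2^{\Delta+1}d$, $M_2=2M+2\lceil d^2/u\rceil$, and $M_j=2M$ for $j\ge3$. Let $z_I$ and $z_I'$ be the values of $Z_I(x_0)$ computed with the pilot from subsamples $T+1$ and $T+2$.

Let $\mathcal A_j$ consist of the $M_j$ sets of cardinality $j$ with the largest $|z_I|$, or of all such sets if there are fewer. Ties are broken in a fixed order. We estimate $\ln f(x_0)$ by
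$$
\hat F_\varepsilon=\ln p_g(x_0)+\sum_{j=2}^K\sum_{I\in\mathcal A_j}z_I'.
$$

To select $\varepsilon$, take $u=(q+1)\ell$. Let $\mathcal E$ be the set of numbers $2^i\ell^{K+2}n^{-1/2}$, $i=0,1,\dots$, that do not exceed $n^{-c_0}\wedge d^{-1}$. With $C_*$ from Theorem 1(i) below, put
$$
\hat\varepsilon=\min\big\{\varepsilon\in\mathcal E:\ |\hat F_\varepsilon-\hat F_{\varepsilon'}|\le2C_*d\varepsilon'\ \text{ for all }\varepsilon'\in\mathcal E,\ \varepsilon'\ge\varepsilon\big\}.
$$
The selected estimator is $\hat f_n(x_0)=\exp\hat F_{\hat\varepsilon}$. If $\mathcal E$ is empty, put $\hat f_n(x_0)=1$.

**Remark 1.** Count as one operation the integration or maximization of an explicit function of at most $K$ variables. Apart from membership tests in $\mathbb G$ and the normalizing constant of $p_g$, the procedure takes $(nd)^C$ operations. Under the independence hypothesis, $\mathbb G$ consists of the graphs whose components have at most $K$ vertices. The normalizing constant then factorizes, and the whole procedure takes polynomially many operations.

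### 2.4. Oracle-type inequality

Consider the approximation condition
$$
\|\theta_I-\Pi_{h_{|I|}}\theta_I\|_\infty\le\varepsilon\qquad\text{for all }I\text{ with }1\le|I|\le K. \tag{$B_\varepsilon$}
$$
Let $\varepsilon(f)$ be the smallest $\varepsilon\in\mathcal E$ such that $(B_{\varepsilon'})$ holds for every $\varepsilon'\ge\varepsilon$ in $\mathcal E$. Put $\varepsilon(f)=\infty$ if there is none.

**Theorem 1.** *Let $f\in\mathbb F$.*

*(i) There is a constant $C_*$ such that, if (1), $(B_\varepsilon)$ and $d\varepsilon\le1$ hold, then*
$$
\mathbb P_f\big\{|\hat F_\varepsilon-\ln f(x_0)|>C_*t\,d\varepsilon\big\}\le4Ke^{-tu}+n^{-q-1}\qquad\text{for all }t\ge1 .
$$

*(ii) $\mathcal R_n[\hat f_n,f]\le C\{1\wedge d\,\varepsilon(f)\}$.*

## 3. Minimax and adaptive minimax pointwise estimation

### 3.1. Hölder classes with Markov structure

Let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$. A function $v$ belongs to $\mathbb H(\beta,L)$ if, for each variable $x_i$, the derivatives $\partial_i^lv$ with $0\le l\le\lfloor\beta\rfloor$ are bounded by $L$, and $\partial_i^{\lfloor\beta\rfloor}v$ is Hölder in $x_i$ with exponent $\beta-\lfloor\beta\rfloor$ and constant $L$.

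**Definition 1.** For $\beta\in[\beta_-,\beta_+]$ and $k\le K\wedge d$, the class $\Sigma_k(\beta,G)$ consists of the densities with $G_f\subseteq G$, with $\theta_I=0$ for $|I|>k$, and with $\theta_I\in\mathbb H(\beta,L)$ for $I\neq\varnothing$. We put $\Sigma_k(\beta,\mathbb G)=\bigcup_{G\in\mathbb G}\Sigma_k(\beta,G)$. This is a subset of $\mathbb F$.

We call $\mathbb G$ *$k$-rich* if it contains every disjoint union of $k$-cliques and isolated vertices. Both the independence hypothesis of Remark 1 and the family of all graphs of degree at most $\Delta$ are $k$-rich for every $k\le K$.

### 3.2. Minimax results

**Theorem 2 (known graph).** *Let $k\ge1$, and let $G$ have degree at most $\Delta$. Then*
$$
\inf_{\hat f}\mathcal R_n[\hat f,\Sigma_k(\beta,G)]\le C\{1\wedge d(nd)^{-\gamma}\}.
$$
*If $G$ contains at least $\kappa d$ disjoint $k$-cliques for some $\kappa>0$, the reverse inequality holds with a constant that depends also on $\kappa$.*

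**Theorem 3 (unknown graph).** *Let $k\ge2$ and $\varphi_n(\beta,k)=1\wedge d\{\Lambda_k(1)/n\}^\gamma$. Then*
$$
c\,\varphi_n(\beta,k)\le\inf_{\hat f}\mathcal R_n[\hat f,\Sigma_k(\beta,\mathbb G)]\le C\varphi_n(\beta,k).
$$
*The upper bound holds for every $\mathbb G$, and the lower bound for every $k$-rich $\mathbb G$.*

Up to constants, the sample size needed for a small relative error $\rho$ is therefore
$$
d^{-1}(d/\rho)^{2+k/\beta}\quad\text{(known graph)},\qquad (d/\rho)^{2+k/\beta}\ln(1+d^{k-2})\quad\text{(unknown graph)}.
$$

**Example 1.** Let the coordinates form independent pairs, with $\beta=2$. If the pairing is known, $f(x_0)$ can be estimated consistently exactly when $d=o(n^{1/2})$. If it is unknown, the condition becomes $d=o(n^{1/3})$.

### 3.3. Adaptive estimation

Put $\Psi_n(\beta,k)=1\wedge d\{\Lambda_k(\ln n)/n\}^\gamma$.

**Theorem 4 (upper bound).** *For all $\beta\in[\beta_-,\beta_+]$ and $2\le k\le K\wedge d$,*
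$$
\mathcal R_n[\hat f_n,\Sigma_k(\beta,\mathbb G)]\le C\,\Psi_n(\beta,k).
$$

Every class in the scale contains the uniform density $\mathbf 1$. The next result shows that an estimator which improves on $\Psi_n$ for one class cannot be polynomially more accurate on any other.

**Theorem 5 (optimality).** *Let $k\ge2$, let $\mathbb G$ be $k$-rich, and let $\nu\in(0,1]$. With $c$ and $n_0$ depending also on $\nu$, every estimator satisfies*
$$
\mathcal R_n[\hat f,\mathbf 1]\le n^{-\nu}\Psi_n(\beta,k)\quad\Longrightarrow\quad\mathcal R_n[\hat f,\Sigma_k(\beta,\mathbb G)]\ge c\,\Psi_n(\beta,k).
$$

**Corollary 1.** *Fix $k\ge2$, let $\mathbb G$ be $k$-rich, and let $k\le d=d_n\le n^a$ with $a<\beta_-/(2\beta_-+k)$. There is an estimator with*
$$
\limsup_{n\to\infty}\varphi_n^{-1}(\beta,k)\,\mathcal R_n[\hat f,\Sigma_k(\beta,\mathbb G)]<\infty\qquad\text{for every }\beta\in[\beta_-,\beta_+]
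$$
*if and only if $k\ge3$ and $\liminf_n d_n\ln d_n/\ln n>0$.*

## 4. Discussion: comparison with fixed dimension and with global losses

*Fixed dimension.* For bounded $d$, Theorem 4 gives $(\ln n/n)^{\beta/(2\beta+k)}$. This is the rate of [17] for isotropic Hölder blocks of size $k$, now obtained for arbitrary graphs. Our assumptions are stronger in other respects. The classes in [17] are anisotropic, live on $\mathbb R^d$ and allow zeros. That paper also removes the logarithm at the smoothest class of the scale, which we do not attempt.

*Global losses.* There are only $e^{O(d\ln d)}$ partitions. Selecting among them adds $O(d\ln d/n)$ to the squared Hellinger risk; see Birgé [2]. This is lower order than $dn^{-2\gamma}$ when $d$ is polynomial in $n$, so the structure is essentially free under that loss.

At a point the situation differs. With a known graph, the stochastic errors of the interactions average out, and a smaller bandwidth can be used. With an unknown graph, the order of $d$ interactions can each be too weak to locate and yet all raise $f(x_0)$.

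*Limitations.* Our constants depend on $K$, $\Delta$ and $L$, and we have not optimized this dependence. For general graphs the estimator requires the normalizing constant of $p_g$, and we make no claim that it can be computed efficiently.

## 5. Proofs of main results

### 5.1. Auxiliary results

Call a potential $g$ *regular* if $\|g_I\|_\infty\le L+1$ for all $I$ and its graph has degree at most $K\Delta$. Let $f\in\mathbb F$, let $g$ be regular, and write $\delta_I=\theta_I-g_I$.

At most $C$ nonzero interactions meet a set $B$ with $|B|\le2D$, and only these enter the conditional density of $y_B$. Hence, for $p=f$ and $p=p_g$,
$$
c\le p(y_B\mid y_{\bar B})\le C,\qquad c\le p_B(y_B)\le C,\tag{2}
$$
where $p_B$ is the marginal density. Put
$$
V_B=\max_{\varnothing\ne J\subseteq B}\|\delta_J\|_\infty\ \vee\max_{J\cap B\ne\varnothing,\ J\not\subseteq B}|\delta_J|_* .
$$

**Lemma 1.** *(i) If $I\subseteq B$ and $|B|\le D$, then for all $x$,*
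$$
\big|\mathbb E_f\zeta_{I,x}(X_1)-\Pi_h\delta_I(x)\big|\le C\sum_{J\supsetneq I,\ J\cap B=I}|\delta_J|_*+CV_B^2 .
$$

*(ii) Let $\mathcal A$ be a family of nonempty sets of cardinality at most $j\le K$. Let each $I\in\mathcal A$ have its own set $B_I\supseteq I$ with $|B_I|\le D$, and a sign $\sigma_I$. Then $S=\sum_{I\in\mathcal A}\sigma_I\zeta_{I,x}(X_1)$ satisfies*
$$
|S|\le C|\mathcal A|h^{-j},\qquad \mathbb E_fS^2\le Ch^{-j}\Big(\sqrt{|\mathcal A|}+\sum_{I\in\mathcal A}V_{B_I}\Big)^2 .
$$

**Lemma 2.** *Let $f\in\mathbb F$, and assume (1) and $(B_\varepsilon)$. With probability at least $1-n^{-q-1}$, the pilot is regular and $\max_I|||\delta_I|||\le C\varepsilon$.*

The line norm matters for $k=2$. There the estimator may add up the order of $d^2$ corrections, and their second-order errors must be $O(\varepsilon^2)$ with no logarithmic factor.

### 5.2. Proof of Theorem 1

We condition on subsamples $0,\dots,T$ and assume that the event of Lemma 2 occurs.

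(1) *Reduction to a sum.* Let $\mathcal S_j$ be the family of $j$-element sets that are cliques of $G_f$ or of the graph of $g$. Then $|\mathcal S_j|\le M$, and $\delta_I=0$ for the other $j$-element sets.

With $\delta=\sum_I\delta_I$ we have $f=p_ge^\delta/\int p_ge^\delta$. Jensen's inequality, applied under $p_g$ and under $f$, gives
$$
\int\delta\,p_g\le\ln\int p_ge^\delta\le\int\delta f .
$$
By (2) and $\|\delta_I\|_1\le|||\delta_I|||$, both outer terms are at most $Cd\varepsilon$ in absolute value. Also $\sum_{|I|=1}\|\delta_I\|_\infty\le Cd\varepsilon$. Hence
$$
\Big|\ln f(x_0)-\ln p_g(x_0)-\sum_{j=2}^K\sum_{I\in\mathcal S_j}\delta_I(x_0)\Big|\le Cd\varepsilon.\tag{3}
$$
Fix $j\ge2$ and write $\Lambda=\Lambda_j(u)$. Let $\mu_I$ be the common mean of $z_I$ and $z'_I$, and put $\xi_I=z_I-\mu_I$ and $\xi_I'=z_I'-\mu_I$.

(2) *Means and deviations.* We always have $V_I\le C\ell\varepsilon$. If $j=2$ and $I\notin\mathcal S_2$, then $V_I\le C\varepsilon$, because the only proper nonempty subsets of $I$ are singletons.

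Note that $M_2\le Cd^2$, that $M_j\le Cd$ for $j\ge3$, that $d\varepsilon\le1$, and that $\ell\sqrt d\,\varepsilon\le\ell\sqrt\varepsilon\le1$. Therefore every family $\mathcal A$ of at most $M_j$ sets of cardinality $j$ satisfies
$$
\sum_{I\in\mathcal A}V_I\le C\sqrt{|\mathcal A|},\qquad\sum_{I\in\mathcal A}V_I^2\le Cd\varepsilon.\tag{4}
$$

Since $g_I$ lies in the range of $\Pi_{h_j}$, condition $(B_\varepsilon)$ gives $\|\Pi_{h_j}\delta_I-\delta_I\|_\infty\le\varepsilon$. If $I\notin\mathcal S_j$, then $\delta_J=0$ for all $J\supseteq I$. Lemma 1(i) thus yields
$$
|\mu_I-\delta_I(x_0)|\le C\varepsilon\quad(I\in\mathcal S_j),\qquad|\mu_I|\le CV_I^2\le C\varepsilon\quad(I\notin\mathcal S_j).\tag{5}
$$

By construction $(nh_j^j)^{-1}\le\varepsilon^2/\Lambda$. Apply Bernstein's inequality with Lemma 1(ii) and (4). For a fixed family $\mathcal A$ as above, fixed signs and $y>0$, we obtain
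$$
\mathbb P\Big\{\sum_{I\in\mathcal A}\sigma_I\xi_I>C\Big(\varepsilon\sqrt{\frac{|\mathcal A|y}\Lambda}+\varepsilon^2\frac{|\mathcal A|y}\Lambda\Big)\Big\}\le e^{-y}.\tag{6}
$$
The same bound holds for $\xi'_I$.

(3) *The selected sets.* The family $\mathcal A_j$ is independent of $(\xi_I')$. Since $\Lambda\ge(u/d)\vee\ln2$, we have $M_ju/\Lambda\le Cd^2$. By (6) with $y=tu$, outside an event of probability $2e^{-tu}$,
$$
\Big|\sum_{I\in\mathcal A_j}\xi'_I\Big|\le C(\sqrt t\,d\varepsilon+td^2\varepsilon^2)\le Ctd\varepsilon .
$$
Together with (4) and (5), this gives
$$
\Big|\sum_{I\in\mathcal A_j}z_I'-\sum_{I\in\mathcal A_j\cap\mathcal S_j}\delta_I(x_0)\Big|\le Ctd\varepsilon.\tag{7}
$$

(4) *The discarded sets.* Apply (6) with $y=M+tu$ to each of the at most $2^M$ sign patterns on $\mathcal S_j$. Outside an event of probability $e^{-tu}$,
$$
\sum_{I\in\mathcal S_j}|\xi_I|\le Ctd\varepsilon.\tag{8}
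$$

Next put $N=M_j/2$ and $m=N\wedge\lceil u\rceil$, so that $m\varepsilon\le1$. For $\tau\ge1$, apply (6) with $y=\tau m\Lambda$ and all signs. For a suitable constant $C_1$, any $m$ given sets all satisfy $|\xi_I|>C_1\tau\varepsilon$ with probability at most $2^me^{-\tau m\Lambda}$.

Let $W$ be the number of $j$-element sets with $|\xi_I|>C_1\tau\varepsilon$. Markov's inequality for $\binom Wm$ gives
$$
\mathbb P\{W\ge N\}\le\frac{\binom{d^j}m}{\binom Nm}\,2^me^{-\tau m\Lambda}\le\Big(\frac{2ed^j}N\Big)^me^{-\tau m\Lambda}.
$$
We have $d^2/N\le u$ if $j=2$, and $d^j/N\le d^{2(j-2)}$ if $j\ge3$. In both cases $\ln(2ed^j/N)\le C\Lambda$. Moreover $m\Lambda\ge cu$, since $N\ge d$. Taking $\tau=Ct$ with $C$ large gives $\mathbb P\{W\ge N\}\le e^{-tu}$.

Suppose that $W<N$ and that some set is discarded. Then $|\mathcal A_j|=2N$, and at most $M\le N$ selected sets lie in $\mathcal S_j$. So some selected set $I_0\notin\mathcal S_j$ has $|\xi_{I_0}|\le Ct\varepsilon$. By (5), $|z_{I_0}|\le Ct\varepsilon$, and hence $|z_I|\le Ct\varepsilon$ for every discarded $I$. By (5) and (8),
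$$
\sum_{I\in\mathcal S_j\setminus\mathcal A_j}|\delta_I(x_0)|\le\sum_{I\in\mathcal S_j\setminus\mathcal A_j}\big(|z_I|+|\xi_I|+C\varepsilon\big)\le Ctd\varepsilon.\tag{9}
$$
Assertion (i) follows from (3), (7), (9) and Lemma 2.

(5) *Selection of $\varepsilon$.* We may assume $\varepsilon(f)<\infty$. Then $d\le n$ and $|\mathcal E|\le C\ell$. By (i) with $t=1$, with probability at least $1-C\ell n^{-q-1}$ we have $|\hat F_\varepsilon-\ln f(x_0)|\le C_*d\varepsilon$ for all $\varepsilon\ge\varepsilon(f)$ in $\mathcal E$.

On this event $\hat\varepsilon\le\varepsilon(f)$, so $|\hat F_{\hat\varepsilon}-\ln f(x_0)|\le3C_*d\varepsilon(f)$. The complementary event contributes at most $C/n\le Cd\varepsilon(f)$ to the risk. This proves (ii). ∎

### 5.3. Upper bounds for minimax and adaptive minimax estimation

Taylor's formula, applied in one variable at a time, gives $\|v-\Pi_hv\|_\infty\le Ch^\beta$ for $v\in\mathbb H(\beta,L)$. Hence, under (1), a density in $\Sigma_k(\beta,\mathbb G)$ satisfies $(B_\varepsilon)$ whenever
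$$
\varepsilon\ge C(\ell/n)^{\beta/(2\beta+1)}\quad\text{and}\quad\varepsilon\ge C\{\Lambda_j(u)/n\}^{\beta/(2\beta+j)},\quad2\le j\le k.\tag{10}
$$

**Proof of Theorem 4 and of the upper bound in Theorem 3.** The risk is at most one, so we may assume $d\le n$. Then the condition with $j=k$ in (10) implies the others. Put $\varepsilon_*=C\{\Lambda_k(u)/n\}^\gamma$. We may also assume $2d\varepsilon_*\le1$.

Since $c_0<b/(2+K)\le\gamma\le\beta_+/(2\beta_++1)<1/2$, the interval $[\varepsilon_*,2\varepsilon_*]$ lies in the range allowed by (1). For Theorem 3, take $u=1$ and $\varepsilon=\varepsilon_*$, and integrate the bound of Theorem 1(i) over $t$. For Theorem 4, take $u=(q+1)\ell$. Then $\varepsilon(f)\le2\varepsilon_*$ and $\Lambda_k(u)\le C\Lambda_k(\ell)$, so Theorem 1(ii) applies. ∎

**Proof of the upper bound in Theorem 2.** Put $r=d(nd)^{-\gamma}$. We may assume that $r$ is below a small constant. Then $d\le n^{\beta/(\beta+k)}$.

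Construct the pilot with $\mathbb G$ the family of subgraphs of $G$, with $u=1$ and $\varepsilon=C(\ell/n)^\gamma$. By (10) and Lemma 2, outside an event of probability $n^{-q-1}$, the pilot is regular and $\max_I\|\delta_I\|_\infty\le\eta:=C\ell^2n^{-\gamma}$. We condition on such a pilot. Note that $d\eta^2=C\ell^4(d/n)^\gamma r\le r$.

Take $1/h=\lceil(nd)^{1/(2\beta+k)}\rceil$, so that $dh^\beta\le r$ and $d/(nh^k)\le Cr^2$. Compute $Z_I$ from subsample $T+1$ with this bandwidth and with $B=\mathcal N_G(I)$. Define
$$
\hat\theta=\sum_I(\Pi_hg_I+Z_I),\qquad\hat f=e^{\hat\theta}\Big/\int e^{\hat\theta},
$$
where the sum runs over the cliques of $G$ with $1\le|I|\le k$. Put $\theta=\sum_{I\ne\varnothing}\theta_I$.

If $J\supsetneq I$ and $\delta_J\ne0$, then $J$ is a clique of $G$, so $J\subseteq B$. The sum in Lemma 1(i) therefore vanishes, and
$$
\|\mathbb E\hat\theta-\theta\|_\infty\le Cd(h^\beta+\eta^2)\le Cr .
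$$

Put $\xi=\hat\theta-\mathbb E\hat\theta$. By Lemma 1(ii) and $d\eta^2\le1$, each $\xi(x)$ is an average of independent centred variables whose absolute values and variances are at most $Cdh^{-k}$. Hence $\mathbb Ee^{\lambda\xi(x)}\le e^{C\lambda^2r^2}$ for $|\lambda|\le c/r^2$. In particular, $\mathbb Ee^{|\xi(x)|/r}\le C$ for every $x$.

We have $\ln\hat f-\ln f=\hat\theta-\theta-\ln\int e^{\hat\theta-\theta}f$. Since $r\le1$, Jensen's inequality gives
$$
|\ln\hat f(x_0)-\ln f(x_0)|\le Cr+|\xi(x_0)|+r\ln\int e^{|\xi|/r}f .
$$
The last two terms, divided by $r$, each have a bounded exponential moment. So the risk is at most $Cr+n^{-1}\le Cr$. ∎

### 5.4. Lower bounds

**Proposition 1.** *Consider either of the following cases.*

*(a) $k\ge2$, $\mathbb G$ is $k$-rich, $\Sigma=\Sigma_k(\beta,\mathbb G)$, $1\le u\le\ell$ and $r=1\wedge d\{\Lambda_k(u)/n\}^\gamma$.*

*(b) $G$ contains at least $\kappa d$ disjoint $k$-cliques, $\Sigma=\Sigma_k(\beta,G)$, $u=1$ and $r=1\wedge d(nd)^{-\gamma}$.*

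*There is $c_1\in(0,1)$, depending also on $\kappa$ in case (b), such that every estimator satisfies*
$$
\mathbb P_{\mathbf 1}\{|\ln\hat f(x_0)|\ge c_1r\}\le\tfrac14e^{-u-1}\ \Longrightarrow\ \sup_{f\in\Sigma}\mathbb P_f\{|\ln\hat f(x_0)-\ln f(x_0)|\ge c_1r\}\ge\tfrac12 .
$$

**Proof.** (1) *Random blocks.* In case (a), put $s=\lfloor d/k\rfloor$ and arrange $sk$ coordinates in an array with $k$ rows and $s$ columns. Permute each of the rows $2,\dots,k$ independently and uniformly. Let $\mathcal P$ be the resulting family of columns, and put
$$
\lambda=\frac us\vee\ln\big(1+u(s/e)^{k-2}\big).
$$
Then $c\Lambda_k(u)\le\lambda\le C\Lambda_k(u)$. In case (b), let $\mathcal P$ be a fixed family of $s\ge\kappa d$ disjoint $k$-cliques, and put $\lambda=1/s$.

Let $\mathcal P'$ be an independent copy of $\mathcal P$, and let $W$ be the number of their common blocks. We claim that
$$
\mathbb Ee^{\lambda W}\le e^u.\tag{11}
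$$
If $\lambda=u/s$, this follows from $W\le s$. Otherwise we are in case (a), where
$$
\mathbb E\binom Wj=\binom sj\Big(\frac{(s-j)!}{s!}\Big)^{k-1}\le\frac1{j!}\Big(\frac es\Big)^{j(k-2)},
$$
because $s!/(s-j)!\ge(s/e)^j$. Therefore
$$
\mathbb Ee^{\lambda W}=\sum_j(e^\lambda-1)^j\,\mathbb E\binom Wj\le\exp\{(e^\lambda-1)(e/s)^{k-2}\}=e^u .
$$

(2) *Densities.* Put $a=c_2(\lambda/n)^\gamma\wedge s^{-1}$ and $h=(C_2a)^{1/\beta}$, with constants chosen below. For $n\ge n_0$ we have $a\le1/2$, $h\le1/6$ and $\lambda a\le1$. In case (b) this is immediate. In case (a), use $\lambda\le C\ell$ if $d\le n$, and use $\lambda\le C\ln d$ and $a\le C/d$ if $d>n$.

Fix a smooth even function $\phi$ supported in $[-1,1]$, with $0\le\phi\le1$ and $\phi(0)=1$. Put
$$
\phi_i(x_i)=\phi\Big(\frac{x_i-x_{0,i}}h\Big)-\alpha_i\,\phi\Big(\frac{x_i-x_{0,i}}h\pm2\Big).
$$
The sign is chosen so that the second bump lies in $[0,1]$, and $\alpha_i\in[1/2,1]$ so that $\int_0^1\phi_i=0$. Then $\phi_i(x_{0,i})=1$, $|\phi_i|\le1$ and $\int_0^1\phi_i^2\le4h$. Define the density
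$$
f_{\mathcal P}=\prod_{I\in\mathcal P}\Big(1+a\prod_{i\in I}\phi_i\Big).
$$

By the chain rule, the logarithm of each factor has $l$-th derivative in each variable bounded by $Cah^{-l}$ for $l\le\beta_++1$. It therefore lies in $\mathbb H(\beta,Cah^{-\beta})$. Applying $Q_JU_{I\setminus J}$ multiplies the radius by at most $2^k$. So $f_{\mathcal P}\in\Sigma$ if $C_2$ is large.

Now choose $c_2$ so small that $v:=a^2(4h)^k$ satisfies $nv\le\lambda$. For a small enough $c_1$,
$$
\ln f_{\mathcal P}(x_0)=s\ln(1+a)\ge2c_1r.\tag{12}
$$

(3) *Second moment.* Expand the product $f_{\mathcal P}f_{\mathcal P'}$. A term has zero integral unless the blocks taken from $\mathcal P$ and from $\mathcal P'$ cover the same coordinates. Such a set of coordinates is a union of cells of the finest common coarsening of $\mathcal P$ and $\mathcal P'$.

A cell with $mk$ coordinates contributes a factor at most $v^m$, and exactly $W$ cells have $m=1$. Hence
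$$
\int f_{\mathcal P}f_{\mathcal P'}\le(1+v)^W(1+v^2)^s .
$$
Moreover $nsv^2\le\lambda sa^2\le\lambda a\le1$.

Let $\bar{\mathbb P}$ be the mixture over $\mathcal P$ of the laws of the sample. By (11),
$$
\mathbb E_{\mathbf 1}\big(d\bar{\mathbb P}/d\mathbb P_{\mathbf 1}\big)^2\le e\,\mathbb Ee^{\lambda W}\le e^{u+1}.
$$
By the Cauchy–Schwarz inequality and the hypothesis, $\bar{\mathbb P}\{|\ln\hat f(x_0)|\ge c_1r\}\le1/2$. So for some $\mathcal P$ the complementary event has probability at least $1/2$ under $f_{\mathcal P}$. On that event the error is at least $c_1r$, by (12). ∎

**Proof of the lower bounds in Theorems 2 and 3.** Take $u=1$ in Proposition 1. Either under $\mathbf 1$ or under another member of $\Sigma$, the error is at least $c_1r$ with probability bounded below by an absolute constant. ∎

**Proof of Theorem 5.** Take $u=\nu\ell/2$ in case (a), so that $r\ge c\,\Psi_n(\beta,k)$. By Markov's inequality,
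$$
\mathbb P_{\mathbf 1}\{|\ln\hat f(x_0)|\ge c_1r\}\le Cn^{-\nu}\le\tfrac14e^{-u-1}.
$$
Proposition 1 gives the conclusion. ∎

**Proof of Corollary 1.** The restriction on $d_n$ ensures that neither rate is truncated for large $n$. If $\Lambda_k(\ell)=O(\Lambda_k(1))$, the estimator of Theorem 4 has the required property.

Conversely, an estimator with that property satisfies
$$
\mathcal R_n[\hat f,\mathbf 1]=O(\varphi_n(\beta_+,k))\le n^{-\nu}\Psi_n(\beta_-,k)
$$
for some $\nu>0$ and all large $n$. Theorem 5 then gives $\Psi_n(\beta_-,k)=O(\varphi_n(\beta_-,k))$, that is, $\Lambda_k(\ell)=O(\Lambda_k(1))$.

For $k=2$ this relation fails, because $\Lambda_2(1)\asymp1$ and $\Lambda_2(\ell)\ge\ln\ell$. For $k\ge3$ it reads $\ell/d+\ln\ell=O(\ln d)$, which is equivalent to $\ell=O(d\ln d)$. ∎

## Appendix

### A.1. Proof of Lemma 1

Put $H=\sum_{J\cap B\ne\varnothing}\delta_J$, a sum with at most $C$ nonzero terms. Then
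$$
\varrho:=\frac{f(y_B\mid y_{\bar B})}{p_g(y_B\mid y_{\bar B})}=e^{H-A},\qquad A(y_{\bar B})=\ln\int e^Hp_g(y_B\mid y_{\bar B})\,dy_B .
$$
Both $H$ and $A$ are bounded by $C$, and (2) gives $|A|\le C\int|H|\,dy_B$.

If $J\not\subseteq B$, integration against $f_{\bar B}$ integrates at least one variable of $\delta_J$ against a bounded density, by (2). Hence $\int H^2f_{\bar B}\,dy_{\bar B}\le CV_B^2$ for every $y_B$. By Jensen's inequality, the same bound holds for $A^2$. Consequently, for every $y_B$,
$$
\int\big\{|\varrho-1-H+A|+(\varrho-1)^2\big\}f_{\bar B}\,dy_{\bar B}\le CV_B^2.\tag{13}
$$
We also use the following properties of $\psi=\psi_{I,x}$: it satisfies $\int|\psi|\le C$, $\int\psi^2\le Ch^{-|I|}$ and $|\psi|\le Ch^{-|I|}$, and $U_i\psi=0$ for $i\in I$.

(i) We have $\mathbb E_f\zeta_{I,x}=\int\psi\varrho f_{\bar B}\,dy$. By (13), replacing $\varrho$ by $1+H-A$ changes this by at most $CV_B^2$. The terms $1$ and $A$ do not depend on $y_I$, so they contribute nothing.

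Consider a term $\delta_J$ of $H$. It contributes nothing if some $i\in I$ lies outside $J$, because $U_i\psi=0$. It also contributes nothing if some $i\in J\cap B$ lies outside $I$, because $U_i\delta_J=0$. So only the sets with $J\cap B=I$ remain. The set $J=I$ gives $Q_I\Pi_h\delta_I(x)=\Pi_h\delta_I(x)$. Each of the others gives at most $C|\delta_J|_*$ in absolute value, by (2).

(ii) The bound on $|S|$ follows from (2). Put $\zeta_I^*=\psi_{I,x}/f(y_{B_I}\mid y_{\bar B_I})$, so that $\zeta_{I,x}=\zeta_I^*\varrho$ with $B=B_I$. By (2) and (13),
$$
\mathbb E_f(\zeta_I^*)^2\le Ch^{-j},\qquad\mathbb E_f(\zeta_{I,x}-\zeta_I^*)^2\le Ch^{-j}V_{B_I}^2 .
$$

For $i\in I$ we can factor $f(y_B\mid y_{\bar B})=f(y_i\mid y_{[d]\setminus\{i\}})\,f(y_{B\setminus\{i\}}\mid y_{\bar B})$. Since $U_i\psi=0$, the conditional mean of $\zeta_I^*$ given all coordinates except the $i$-th is zero.

Now $\zeta_J^*$ depends only on the coordinates in $\mathcal N_{G_f}(B_J)$. So $\mathbb E_f\zeta_I^*\zeta_J^*=0$ unless $I\subseteq\mathcal N_{G_f}(B_J)$, and for each $J$ there are at most $C$ such sets $I$. Hence
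$$
\mathbb E_f\Big(\sum_{I\in\mathcal A}\sigma_I\zeta_I^*\Big)^2\le C|\mathcal A|h^{-j}.
$$
The triangle inequality in $\mathbb L_2(f)$ completes the proof. ∎

### A.2. Proof of Lemma 2

(1) *Pruning.* Suppose that $|||v_I-\theta_I|||\le e$ for every member of the family being pruned. At the threshold $e$, only sets with $\theta_I\ne0$ survive, and their graph belongs to $\mathbb G$. So the chosen threshold is at most $e$, and all errors after pruning are at most $2e$.

Let $e_{t,j}=\max_{|I|=j}|||g_I^{(t)}-\theta_I|||$ and $e_t=\max_je_{t,j}$. The graph of $g^{(t)}$ has degree at most $K\Delta$. Hence $g^{(t)}$ is regular whenever $\ell e_t\le1$.

(2) *Step 0.* Changing the coordinates in $B$ within one histogram cell changes $\ln f$, and hence $\ln f_B$, by at most $Cn^{-c_0}$. There are at most $n^C$ pairs consisting of a set $B$ and a cell, and each cell has volume at least $cn^{-1/4}$. By Hoeffding's inequality and (2), with probability at least $1-n^{-q-2}$,
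$$
\max_{|B|\le2D}\|\ln(\hat f_B\vee n^{-1})-\ln f_B\|_\infty\le Cn^{-c_0}.
$$

Put $B^*=\mathcal N_{G_f}(I)$, so that $|B^*|\le D$. If $B\supseteq B^*$, then $\ln f_B$ equals $\sum_{J\cap I\ne\varnothing}\theta_J$ plus a function of $x_{B\setminus I}$. So $Q_IU_{B\setminus I}\ln f_B=\theta_I$, and $\|t_{I,B}-\theta_I\|_\infty\le\eta:=Cn^{-c_0}$.

The criterion at $B^*$ is therefore at most $2\eta$. This gives $\|t_{I,\hat B}-t_{I,\hat B\cup B^*}\|_\infty\le2\eta$, and hence $\|t_{I,\hat B}-\theta_I\|_\infty\le3\eta$. Thus $e_0\le Cn^{-c_0}$.

(3) *The noise in one step.* We use Talagrand's inequality in the following form, which follows from Bousquet [3]. Let $Y_1,\dots,Y_m$ be i.i.d. vectors in a Euclidean space, with $|Y_1|\le R$ and $\mathbb E\langle a,Y_1\rangle^2\le v$ for all unit vectors $a$. Then, with probability at least $1-e^{-y}$, their centred mean $\bar Y$ satisfies
$$
|\bar Y|\le C\big(\mathbb E|\bar Y|+\sqrt{vy/m}+Ry/m\big),
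$$
where $C$ is an absolute constant.

Condition on a regular potential $g$. Let $|I|=j$, $h=h_j$ and $\sigma=(nh^j)^{-1/2}$, so that $\sigma\le C\varepsilon$ and $\sigma\ell\le1$. Let $(\chi_\nu)$ be the orthonormal basis of the range of $\Pi_h$ formed by tensor products of the Legendre polynomials of the cells. Then
$$
Z_I-\mathbb EZ_I=Q_Iw,\qquad w=\sum_\nu w_\nu\chi_\nu,
$$
where $w_\nu$ is the centred average of $\chi_\nu(y_I)/p_g(y_I\mid y_{\bar I})$ over the subsample.

Call a *row* a set of indices $\nu$ that differ only in one prescribed component. A row has at most $C/h$ elements. Apply Talagrand's inequality to each coefficient and each row, with $y=C\ell$ and $R=Ch^{-j/2}$. We can take $v=C$, by (2) and orthonormality. Over all $I$ there are at most $n^C$ coefficients and rows. So, with probability at least $1-n^{-q-2}$, we have simultaneously
$$
|w_\nu|\le C\Big(\sqrt{\frac\ell n}+\frac{\ell}{nh^{j/2}}\Big),\qquad\Big(\sum_{\nu\in\text{row}}w_\nu^2\Big)^{1/2}\le C\Big(\frac1{\sqrt{nh}}+\sqrt{\frac\ell n}+\frac\ell{nh^{j/2}}\Big).
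$$

At any point, at most $C$ basis functions are nonzero. Any coordinate line meets the supports of at most $C$ rows in its direction. Since $h\ell\le1$, it follows that
$$
\|w\|_\infty\le Ch^{-j/2}\max_\nu|w_\nu|\le C\sigma\sqrt\ell,\qquad|w|_*\le Ch^{-(j-1)/2}\max_{\text{rows}}\Big(\sum w_\nu^2\Big)^{1/2}\le C\sigma .
$$
Each $U_i$ is a contraction for both norms, and $\sigma\sqrt\ell\le\varepsilon$ when $j=1$. Hence $|||Z_I-\mathbb EZ_I|||\le C\varepsilon$ for all $I$.

(4) *Iteration.* Suppose that $g=g^{(t)}$ is regular, and write
$$
\Pi_hg_I+Z_I-\theta_I=(\Pi_h\theta_I-\theta_I)+(Z_I-\mathbb EZ_I)+(\mathbb EZ_I-\Pi_h\delta_I).
$$
Bound the three terms by $(B_\varepsilon)$, part (3) and Lemma 1(i), using $V_I\le\ell e_t$. After pruning,
$$
e_{t+1,j}\le C\Big(\varepsilon+\ell^2e_t^2+\max_{j'>j}e_{t,j'}\Big),\tag{14}
$$
where an empty maximum is zero.

Since $T$ is fixed and $\varepsilon\le n^{-c_0}$, induction shows that $e_t\le Cn^{-c_0}$ for all $t\le T$. In particular, all the potentials are regular. Inequality (14) then also gives $e_{t+i}\le C(\varepsilon+e_t)$ for $i\le K$, and hence $\ell^2e_{t+i}^2\le C(\varepsilon+\ell^2n^{-c_0}e_t)$.

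A second induction, on $i=1,\dots,K$, now yields
$$
e_{t+i,j}\le C\big(\varepsilon+\ell^2n^{-c_0}e_t\big)\qquad\text{for all }j>K-i .
$$
Thus $e_{t+K}\le C\varepsilon+n^{-c_0/2}e_t$. After $\lceil2/c_0\rceil$ rounds of $K$ steps, $e_T\le C\varepsilon+e_0/n\le C\varepsilon$.

The final pruning at most doubles this error. The total failure probability is at most $(T+1)n^{-q-2}\le n^{-q-1}$. ∎
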